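# A one-page proof of the critical Hardy inequality on the half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the critical Hardy inequality of Sano and Takahashi on the half-space, including the optimality of the constant and the absence of extremals. It uses no conformal map and quotes no other Hardy inequality. In a separate section we show that their subcritical companion inequality holds for $1<p\le2$ but is false as stated for $2<p<N$, and we give a corrected version.

## 1. Introduction

Let $N\ge2$ and $H=\{z=(x,y):x\in\mathbb R^{N-1},\ y>0\}$. Let $\dot W^{1,p}_0(H)$ be the completion of $C_c^\infty(H)$ in the norm $\|\nabla u\|_p$, and write $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. With $e=(0,1)$, put
$$
a=|z-e|,\qquad b=|z+e|,\qquad U=\log\frac ba,\qquad W=\frac{2}{ab\,U},\qquad c=\frac{N-1}{N}.
$$
Note that $a<b$ in $H$.

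**Theorem 1** (Sano–Takahashi [ST, Theorem 1.1]). *For every $u\in\dot W_0^{1,N}(H)$,*
$$
c^N\int_H W^N|u|^N\,dz\le\int_H|\nabla u|^N\,dz. \tag{1}
$$
*The constant $c^N$ is best possible, and equality holds only for $u=0$.*

The weight is exactly that of [ST]:
$$
W^{-N}=\big(|x|^2+(1-y)^2\big)^{\frac N2}\Big(\frac{|x|^2+(1+y)^2}{4}\Big)^{\frac N2}\Bigg(\log\sqrt{\frac{|x|^2+(1+y)^2}{|x|^2+(1-y)^2}}\Bigg)^{N}.
$$

### Known proofs

I know of two routes to Theorem 1.

*Transplantation.* Sano and Takahashi map $H$ onto the unit ball by a Cayley transformation. They factor it into elementary Möbius maps, compute its Jacobian, and prove that it preserves the $N$-energy. All three assertions are then quoted from the corresponding theorem on the ball [AS, II]. On the ball, Takahashi [T] gave a short proof of the inequality, and Ioku, Ishiwata and Ozawa [IIO] deduced non-attainment from an exact remainder.

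*General theory.* D'Ambrosio and Dipierro [DD, Theorem 2.1] prove Hardy's inequality with weight $|\nabla\rho|^p/\rho^p$ for nonnegative $p$-superharmonic $\rho\in W^{1,p}_{\rm loc}$. Devyver and Pinchover [DP, Theorem 1.5] prove optimality and non-attainment on the punctured domain when $\rho$ is a Green function tending to zero at the boundary and at infinity. They use criticality theory and a coarea formula. To deduce Theorem 1, one must also verify that $\Delta_NU=0$ and remove the puncture by a capacity argument, since $U\notin W^{1,N}_{\rm loc}(H)$.

### What is new

Section 2 proves all three assertions using only the divergence theorem, convexity and basic facts about Sobolev functions. The simplifications are these.

1. A difference of squares, formula (2), replaces the whole Möbius apparatus. The rest of the argument applies equally to the ball, so the half-space costs only two lines more than the theorem that [ST] quotes.
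2. The pole contributes a boundary term of the favourable sign. No regularisation or capacity argument is needed.
3. Optimality follows from a pointwise bound on a truncation, and no energy of a test function is computed. The same divergent integral gives both optimality and non-attainment.

The convexity identity in Step 2 is classical. It is a form of Picone's identity [AH] and of the vector-field method used in [DD, T]. Reading non-attainment off a remainder is also standard [IIO], and test functions built from powers of a Green function appear, for example, in [C, DP].

Section 3 corrects the second theorem of [ST]. To my knowledge this correction is new. It is not needed for Theorem 1.

## 2. Proof of Theorem 1

**Step 1: a difference of squares.** On $H\setminus\{e\}$ let
$$
P=\nabla\log a=\frac{z-e}{a^2},\qquad Q=\nabla\log b=\frac{z+e}{b^2}.
$$
Then $\nabla U=Q-P$, and
$$
|\nabla U|^2=\frac{a^2+b^2-2(z-e)\cdot(z+e)}{a^2b^2}=\frac{4}{a^2b^2}.
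$$
Hence $W=|\nabla U|/U$ and $\nabla\log|\nabla U|=-(Q+P)$. Since $\operatorname{div}P=(N-2)|P|^2$, and likewise for $Q$,
$$
\Delta_NU=(N-2)|\nabla U|^{N-2}\Big(|Q|^2-|P|^2-(Q+P)\cdot(Q-P)\Big)=0. \tag{2}
$$
Put $\phi=U^c$ and $A=\nabla\phi/\phi=c\,\nabla U/U$, so that $|A|=cW$. By (2) and the product rule,
$$
\operatorname{div}\big(|A|^{N-2}A\big)=-(N-1)c^{N-1}W^N=-N|A|^N. \tag{3}
$$

**Step 2: the inequality.** The function $|\cdot|^N$ is strictly convex, so
$$
R(u):=|\nabla u|^N-|uA|^N-N|uA|^{N-2}uA\cdot(\nabla u-uA)\ \ge\ 0,
$$
with equality exactly where $\nabla u=uA$. For $u\in C_c^\infty(H)$, (3) turns this definition into
$$
|\nabla u|^N=|uA|^N+R(u)+\operatorname{div}\big(|u|^N|A|^{N-2}A\big).
$$
Integrate over $H\cap\{a>r\}$, where $0<r<1$. On the sphere $a=r$ the outer normal of this region is $-rP$. The boundary term is nonnegative, because $|Q|<|P|$ gives $-P\cdot\nabla U=|P|^2-P\cdot Q>0$. Dropping it and letting $r\downarrow0$, we obtain
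$$
c^N\int_HW^N|u|^N+\int_HR(u)\le\int_H|\nabla u|^N. \tag{4}
$$

Now let $u_j\in C_c^\infty(H)$ converge to $u$ in $\dot W_0^{1,N}(H)$. Since $W$ is locally bounded away from zero, (4) applied to $u_i-u_j$ shows that the convergence also holds in $W^{1,N}_{\rm loc}(H)$. Along a subsequence, $u_j$ and $\nabla u_j$ converge almost everywhere, so Fatou's lemma gives (4) for $u$. This proves (1).

**Step 3: non-attainment.** The set $D=\{\phi>1\}$ is a punctured neighbourhood of $e$. Its closure is compact in $H$, because $U\to0$ at $\partial H$ and at infinity. As $z\to e$ we have $U\sim\log(1/a)$ and $W\sim1/(a\log(1/a))$. Comparison in polar coordinates with $\int_0^{1/2}\frac{dr}{r\log^N(1/r)}$ and $\int_0^{1/2}\frac{dr}{r\log(1/r)}$ gives
$$
\int_DW^N<\infty,\qquad\int_DW^N\phi^N=\infty. \tag{5}
$$

Suppose that equality holds in (1). By (4), $R(u)=0$ almost everywhere, that is, $\nabla(u/\phi)=0$. Since $H\setminus\{e\}$ is connected, $u$ is a constant multiple of $\phi$. But $Wu\in L^N$, so (5) forces $u=0$.

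**Step 4: optimality.** Let $u_n=\min\{(\phi-1)_+,\,n\}$. This function is Lipschitz with compact support in $H$, so it belongs to $\dot W^{1,N}_0(H)$. Its gradient vanishes almost everywhere outside $\{1<\phi<n+1\}$. On that set,
$$
|\nabla u_n|=cW\phi=cW(u_n+1).
$$
Therefore
$$
\|\nabla u_n\|_N\le c\,\|Wu_n\|_N+c\,\|W\|_{L^N(D)}.
$$
By (5) the last term is finite, while $\|Wu_n\|_N\to\infty$ by (5) and monotone convergence. Thus $\|\nabla u_n\|_N/\|Wu_n\|_N\to c$, and the constant cannot be increased. ∎

## 3. The subcritical companion inequality

Let $1<p<N$ and put
$$
k=\frac{N-1}{p-1}>1,\qquad G=\frac{a^{1-k}-b^{1-k}}{k-1},\qquad w=\frac{|\nabla G|}{G},\qquad c_p=\frac{p-1}{p}.
$$
The function $G$ is a positive multiple of the function $U_p$ of [ST]. Let $\theta\in[0,\pi]$ be the angle between the unit vectors $\xi=(z-e)/a$ and $\eta=(z+e)/b$, so that $\cos\theta=(|z|^2-1)/(ab)$. On $H\setminus\{e\}$,
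$$
\nabla G=b^{-k}\eta-a^{-k}\xi\ne0,\qquad|\nabla G|^2=a^{-2k}+b^{-2k}-2(ab)^{-k}\cos\theta. \tag{6}
$$
Hence the potential $V_p$ of [ST] equals $a^2w^2/(k-1)^2$. Since $c_p(k-1)=(N-p)/p$, their improved Hardy inequality reads
$$
c_p^{\,p}\int_Hw^p|u|^p\le\int_H|\nabla u|^p,\qquad u\in\dot W_0^{1,p}(H). \tag{7}
$$
For $2\le p<N$, it is asserted for functions of $G$ in [ST, Theorem 1.3] and for all $u$ in [ST, Theorem 4.6]. All references are to the arXiv text.

**Theorem 2.** *Let $1<p<N$.*

*(a) If $p\le2$, then (7) holds, with equality only for $u=0$. The constant is best possible, even among functions of $G$.*

*(b) If $p>2$, then (7) fails for some $u=f(G)$ with $f\in C_c^\infty(0,\infty)$.*

*(c) If $p>2$, then (7) holds with $c_p$ replaced by $c_p-\delta/p>0$, where $\delta=(p-2)(1-k^{-2})/4$.*

As $p\uparrow N$ we have $\delta\to0$ and $w\to W$ pointwise, so the inequality in (c) still has (1) as its limit. I do not claim that the constant in (c) is optimal.

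### The sign of $\Delta_pG$

We follow the computation of Brustad [B] for sums of fundamental solutions. With $\nu=\nabla G/|\nabla G|$, write
$$
\Delta_pG=|\nabla G|^{p-2}LG,\qquad Lg=\Delta g+(p-2)D^2g(\nu,\nu).
$$
The Hessian of $g=a^{1-k}/(k-1)$ is $a^{-k-1}\big((k+1)\xi\otimes\xi-I\big)$. Using $N+p-2=(p-1)(k+1)$, we get
$$
Lg=-(p-2)(k+1)\,a^{-k-1}\big(1-(\xi\cdot\nu)^2\big).
$$
By (6), $1-(\xi\cdot\nu)^2=b^{-2k}\sin^2\theta/|\nabla G|^2$. The same formulas hold with $(a,\xi)$ and $(b,\eta)$ interchanged. Subtracting gives
$$
\Delta_pG=(p-2)(k^2-1)\,\frac{\sin^2\theta}{(ab)^{k+1}}\,|\nabla G|^{p-4}\,G. \tag{8}
$$
Off the $y$-axis, $\Delta_pG$ therefore has the sign of $p-2$. This is opposite to the sign in [ST, Proposition 2.2(I)], where the term $N-p$ in the last bracket should be $-(N+p-2)$.

The sign can be checked independently for $N=4$, $p=3$. The flux of $-|\nabla G|\nabla G$ out of the pole is $2\pi^2$. Its flux through $\partial H$ is $\int_{\mathbb R^3}4(1+|x|^2)^{-5/2}dx=16\pi/3$, and its flux at infinity is zero. Hence $\int_{H\setminus\{e\}}\Delta_3G=2\pi^2-16\pi/3>0$.

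### Proof of (a) and (c)

Let $q=G\,\Delta_pG/|\nabla G|^p$. For $\gamma>0$ put $A=\gamma\nabla G/G$, and define $R(u)\ge0$ as in Step 2 with exponent $p$. The product rule gives
$$
|\nabla u|^p=|uA|^p+R(u)+\operatorname{div}\big(|u|^p|A|^{p-2}A\big)+\gamma^{p-1}(p-1-p\gamma-q)\,w^p|u|^p.
$$
The boundary term at the pole is again nonnegative, since $-\xi\cdot\nabla G\ge a^{-k}-b^{-k}>0$. So whenever $q\le p-1-p\gamma$ everywhere, the argument of Step 2 yields
$$
\gamma^p\int_Hw^p|u|^p+\int_HR(u)\le\int_H|\nabla u|^p,\qquad u\in\dot W^{1,p}_0(H). \tag{9}
$$

If $p\le2$, then $q\le0$ by (8), so (9) holds with $\gamma=c_p$. Put $\phi=G^{c_p}$, which tends to zero at $\partial H$ and at infinity. Near $e$ we have $w^p\asymp a^{-p}$ and $w^p\phi^p\asymp a^{-N}$. The analogue of (5) therefore holds, and Steps 3 and 4 apply unchanged. This proves (a).

If $p>2$, substitute $a=\sqrt{ab}\,\exp(-U/2)$ and $b=\sqrt{ab}\,\exp(U/2)$ in (6) and (8) to obtain
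$$
q=(p-2)\,\frac{k+1}{k-1}\left(\frac{\sin\theta\,\sinh\frac{(k-1)U}{2}}{\cosh kU-\cos\theta}\right)^2.
$$
The Cauchy–Schwarz inequality gives $\cos\theta+\sin\theta\sinh kU\le\cosh kU$. Convexity gives $\sinh\frac{(k-1)U}2\le\frac{k-1}{2k}\sinh kU$. Hence $q\le\delta$, and (9) holds with $\gamma=c_p-\delta/p$. This proves (c). ∎

### Proof of (b)

By (6), the level sets of $G$ are smooth compact hypersurfaces in $H\setminus\{e\}$. Put
$$
M(t)=\int_{\{\log G=t\}}|\nabla G|^{p-1}\,dS,\qquad t\in\mathbb R.
$$
Apply the divergence theorem on $\{\log G>t,\ a>r\}$ and let $r\downarrow0$. Since $\nabla G=-a^{-k}\xi+O(1)$ near $e$ and $k(p-1)=N-1$, we get
$$
M(t)=|\mathbb S^{N-1}|-\int_{\{\log G>t\}\setminus\{e\}}\Delta_pG.
$$
By (8), the positive function $M$ is therefore bounded and strictly increasing.

Fix a nonnegative $\psi\in C_c^\infty(\mathbb R)$ with $\psi(0)=1$. For $\varepsilon>0$ let $u_\varepsilon=G^{c_p}\psi(\varepsilon\log G)$, which has the required form. The coarea formula, with $\tau=\varepsilon\log G$, gives
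$$
\int_H\Big(|\nabla u_\varepsilon|^p-c_p^{\,p}w^p|u_\varepsilon|^p\Big)
=\int_{\mathbb R}\frac{|c_p\psi(\tau)+\varepsilon\psi'(\tau)|^p-|c_p\psi(\tau)|^p}{\varepsilon}\,M(\tau/\varepsilon)\,d\tau.
$$
As $\varepsilon\downarrow0$, the difference quotient stays bounded, is supported in $\operatorname{supp}\psi$, and converges to $c_p^{\,p-1}(\psi^p)'$. By dominated convergence, the right side tends to
$$
c_p^{\,p-1}\big(M(-\infty)-M(+\infty)\big)<0.
$$
So $u_\varepsilon$ violates (7) for all small $\varepsilon$. ∎
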